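\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\hgt}{ht}
\def\dctilt{d\text{-}\mathrm{ctilt}\,}
\def\lotimes{\otimes^{\mathrm{L}}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\Ga{\Gamma}
\def\e{\varepsilon}
\def\op{\mathrm{op}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
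\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Cj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Qs}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\subjclass{18G80, 18G35, 16E35, 16E45}
\keywords{Calabi-Yau dg algebra, cluster category, silting object, cluster tilting object, liftability, spherical object}

\begin{document}
\title{Cluster equivalent Calabi-Yau dg algebras which are not derived equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanihara and Iyama conjectured that every $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebra is liftable, that is, every $d$-cluster tilting object of its cluster category is the image of a silting object. This is known for $d\le2$. We disprove it over every field and for every $d\ge4$, in particular already in Calabi-Yau dimension five.

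More strongly, we construct two such dg algebras with equivalent cluster categories but inequivalent derived categories: one has a spherical object and the other has none. The first is an explicit deformed Calabi-Yau completion with three vertices. The second is obtained by shifting one half of a cluster category against the other half, and the two are told apart by positive definite ternary quadratic forms of determinant $66$. Only the case $d=3$ of the conjecture remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cluster categories are usually studied through a presentation by a Calabi-Yau dg algebra. Let $B$ be a $(d+1)$-Calabi-Yau dg algebra over a field $k$ which is \emph{connective} ($H^{>0}B=0$) and \emph{$H^0$-finite} ($\dim_kH^0B<\infty$). Its cluster category $\C(B)=\per B/\pvd B$ is $d$-Calabi-Yau \cite{Am,Guo}, and the quotient functor induces a map
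\begin{equation}\label{map}
\silt B\to\dctilt\C(B)
\end{equation}
from silting objects to $d$-cluster tilting objects \cite{IYa}. For $d\le2$ this map is surjective by a theorem of Keller and Nicol\'as, and the lifts can be found in the fundamental domain \cite[Corollary 5.12]{IYa}. Hanihara and Iyama \cite{HI} showed that the fundamental domain is too small for $d\ge3$. They called $B$ \emph{liftable} if \eqref{map} is surjective, and proposed the following.

\begin{Cj}[{\cite[Conjectures 1.15 and 5.10]{HI}}]\label{conj}
For all $d\ge1$, all $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebras are liftable.
\end{Cj}

This is a uniqueness statement for presentations. If $B$ is liftable, then each such dg algebra whose cluster category is algebraically equivalent to $\C(B)$ is dg Morita equivalent to $B$ \cite[Proposition 5.7]{HI}. It is thus a dg counterpart of the prediction of Bondal--Orlov and Van den Bergh \cite{V} that the crepant resolutions of a singularity are derived equivalent.

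The aim of this paper is to show that this uniqueness, and with it Conjecture \ref{conj}, fails for all $d\ge4$.

\subsection{Non-liftable Calabi-Yau dg algebras}
We call $N\in\pvd B$ \emph{spherical} if $\Ext^*_B(N,N)$ is $2$-dimensional, with one dimension in each of the degrees $0$ and $d+1$. Our main result is the following.

\begin{Thm}[=Theorem \ref{main}]\label{main: intro}
Let $k$ be any field and $d\ge4$. There exist $H^0$-finite connective $(d+1)$-Calabi-Yau dg $k$-algebras $\Pi$ and $\Pi'$ with the following properties.
\begin{enumerate}
\item There is an algebraic equivalence $\C(\Pi)\simeq\C(\Pi')$.
\item $\pvd\Pi$ contains a spherical object, and $\pvd\Pi'$ does not. In particular, there is no $k$-linear triangle equivalence $\per\Pi\simeq\per\Pi'$.
\item Neither $\Pi$ nor $\Pi'$ is liftable.
\end{enumerate}
\end{Thm}

Both algebras have three simple modules, so the conjecture \cite[Conjecture 5.8]{HI} on the number of summands is not affected. They are not non-commutative crepant resolutions of a commutative ring, and we make no claim about those. We do not settle the case $d=3$.

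\subsection{Gluing autoequivalences}
The source of Theorem \ref{main: intro} is a Calabi-Yau dg algebra $\Pi^\circ$ with two vertices. Let $V_a$ and $V_b$ be the regular modules of the Kronecker quiver given by the cones of its arrows $a$ and $b$. We freely adjoin an endomorphism of negative degree to each of them, and take the Calabi-Yau completion. For $d\ge5$ this is already $\Pi^\circ$. For $d=4$ it is not $H^0$-finite, and we have to deform it by a suitable potential. The objects $V_a$ and $V_b$ stay orthogonal in $\C(\Pi^\circ)$, and the quotient by both is $(d-1)$-periodic. So one can shift one of them and fix the other.

\begin{Thm}[$\subset$Theorem \ref{glue} and Corollary \ref{two}]
There is an autoequivalence $\Phi$ of $\C(\Pi^\circ)$ with $\Phi V_a\simeq V_a[d-1]$ and $\Phi V_b\simeq V_b$, such that the $d$-cluster tilting object $\Phi\Pi^\circ$ is not the image of a silting object.
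\end{Thm}

Adding one vertex to $\Pi^\circ$ gives $\Pi$. Then $\Phi\Pi^\circ$ extends to a $d$-cluster tilting object of $\C(\Pi)$, whose truncated dg endomorphism algebra is $\Pi'$. A specialization of the graded Euler form gives, in suitable bases, the Gram matrices
\[
\begin{pmatrix}2&-1&0\\-1&6&0\\0&0&6\end{pmatrix}\ \text{ for }\Pi,\qquad
\begin{pmatrix}4&3&2\\3&6&0\\2&0&6\end{pmatrix}\ \text{ for }\Pi'.
\]
A spherical object yields a vector of norm $2$, and the second lattice has none.

Several of the ideas have precedents. Gluing along two open pieces is the method of Balmer--Favi \cite{BF}, used in \cite{BBC} to construct endotrivial modules. The closest work is that of Hu and Schimpf \cite{HS}. They glue derived categories along an autoequivalence which shifts a family of spherical objects, and obtain inequivalent strongly crepant categorical resolutions of a fourfold. Their second resolution is not given by a tilting or silting object, whereas here both categories must have one. The use of definite forms was suggested by the way Seifert surfaces of the same knot are distinguished in \cite{HKMPS}. Finally, recovering a dg algebra from a cluster tilting object is the subject of \cite{KL,To}.

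\subsection*{Conventions}
Modules are right dg modules, and $D=\Hom_k(-,k)$. Paths are composed as maps, so an arrow $i\to j$ gives a morphism $e_iB\to e_jB$. We write $\partial$ for differentials, $|x|$ for the cohomological degree, and $X^{\le0}$ for the cohomological truncation. The localizing subcategory generated by $X$ is $\Loc X$. We put $B^\vee=\RHom_{B^e}(B,B^e)$. As in \cite{HI}, $B$ is \emph{$(d+1)$-Calabi-Yau} if it is smooth and $B^\vee[d+1]\simeq B$ in $\D(B^e)$, and an equivalence is \emph{algebraic} if it is given by a dg bimodule.

\section{Preliminaries on cluster categories}

Throughout this section $d\ge2$, and $B$ is an $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebra. Each $H^iB$ is finite dimensional and $\pvd B\subset\per B$. Let $B\to\Ga(B)$ be the dg quotient by $\pvd B$. Then $\C(B)=\per\Ga(B)$ and $B\simeq\Ga(B)^{\le0}$, see \cite[Section 3.1]{HI}.

\subsection{Calabi-Yau dg algebras from cluster tilting objects}
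The two results here are essentially known, compare \cite{KL,To}. We include proofs, since we need them in arbitrary characteristic and with gradings.

If $A$ is connective and each $H^iA$ is finite dimensional, then $A\otimes_kA\to\Hom_k(DA,A)$ is a quasi-isomorphism. Hence
\begin{equation}\label{vee}
A^\vee\simeq\RHom_A(DA,A)\quad\text{in }\D(A^e).
\end{equation}

\begin{Lem}\label{dual}
Put $\Ga=\Ga(B)$. There are a triangle $B\to\Ga\to DB[-d]$ in $\D(B^e)$ and an isomorphism $\Ga\simeq D\Ga[-d]$ in $\D(\Ga^e)$. In particular, for $X,Y\in\per B$ there is a triangle
\[ \RHom_B(X,Y)\to\RHom_{\C(B)}(X,Y)\to D\RHom_B(Y,X)[-d]. \]
\end{Lem}
\begin{proof}
By \eqref{vee}, the Calabi-Yau isomorphism is adjoint to a morphism $\phi\colon DB[-d-1]\to B$ in $\D(B^e)$ such that $\RHom_B(DB,\phi)$ is invertible. We have $\pvd B\subset\thick DB$, since $\pvd B^\op\subset\per B^\op$. Thus $\cone\phi$ is right orthogonal to $\pvd B$. Also $DB\in\Loc(\pvd B)$, so $DB\lotimes_B\Ga=0$. Therefore $\cone\phi\simeq\cone\phi\lotimes_B\Ga\simeq\Ga$, which gives the first triangle. Its dual is $B[d]\to D\Ga\to DB$. Applying $-\lotimes_B\Ga$ gives $\Ga[d]\simeq D\Ga$ in $\D(B^e)$, and the restriction $\D(\Ga^e)\to\D(B^e)$ is fully faithful. The last triangle is obtained by applying $\RHom_B(X,Y\lotimes_B-)$ to the first.
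\end{proof}

\begin{Prop}\label{CTtoCY}
Let $T\in\C(B)$ be a $d$-cluster tilting object such that $\End(T)/\rad\End(T)$ is a product of copies of $k$. Put $\Ga'=\REnd_{\C(B)}(T)$ and $B'=\Ga'^{\le0}$.
\begin{enumerate}
\item For each $X\in\per\Ga'$, we have $X^{\le0}\in\per B'$ and $X^{\le0}\lotimes_{B'}\Ga'\simeq X$.
\item $B'$ is an $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebra with $\Ga(B')\simeq\Ga'$. Thus there is an algebraic equivalence $\C(B')\simeq\C(B)$ taking $B'$ to $T$.
\end{enumerate}
\end{Prop}
\begin{proof}
Since $T$ generates $\C(B)$, we identify $\C(B)$ with $\per\Ga'$. Put $\T=\add\Ga'$.

(1) Let $X\in\T*\T[1]*\cdots*\T[j]$ with $j\le d-1$, and use induction on $j$. There is a triangle $Y\to T_0\to X$ with $T_0\in\T$ and $Y\in\T*\cdots*\T[j-1]$. As $H^1Y=0$, it remains a triangle after truncation, and the claim follows.

(2) Each finite dimensional $H^0B'$-module has the form $H^0X$ with $X\in\T*\T[1]$, and $H^0X$ is the cone of $X[-1]^{\le0}[1]\to X^{\le0}$. By (1), each $N\in\pvd B'$ is therefore perfect and satisfies $N\lotimes_{B'}\Ga'=0$. The same holds for left modules.

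For $S=H^0B'/\rad H^0B'$, the space $\Tor^{B'}_*(S,S)$ is thus finite dimensional. It counts the generators of the minimal resolution of $B'$ over $B'^e$, so $B'$ is smooth.

By Lemma \ref{dual} and Morita invariance, $\Ga'\simeq D\Ga'[-d]$ as bimodules. Since $H^i\Ga'=0$ for $0<i<d$, truncation gives a triangle
\[ B'\to\Ga'\to DB'[-d]\quad\text{in }\D(B'^e). \]
Here $DB'\in\Loc(\pvd B')$, and $\Ga'$ is right orthogonal to $\pvd B'$. Hence $\Ga'\simeq\Ga(B')$. Finally, $\RHom_{B'}(\Ga',N)=D(\Ga'\lotimes_{B'}DN)=0$ for $N\in\pvd B'$. As $B'$ is a homotopy limit of such modules, $\RHom_{B'}(\Ga',B')=0$. Applying $\RHom_{B'}(-,B')$ to the triangle and using \eqref{vee}, we obtain $B'\simeq B'^\vee[d+1]$.
\end{proof}

\subsection{Reductions}
Let $e\in B$ be an idempotent, $P=eB$, and $B^\circ$ the dg quotient of $B$ by $e$. Consider
\begin{align*}
\cZ&=\{X\in\per B\mid\Hom(X,P[i])=0=\Hom(P,X[i])\text{ for }i>0\},\\
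\cZ_\C&=\{X\in\C(B)\mid\Hom(P,X[i])=0\text{ for }0<i<d\}.
\end{align*}
The ideal quotients $\cZ/[P]$ and $\cZ_\C/[P]$ are triangulated, with suspensions defined by $\add P$-approximations.

\begin{Thm}[Iyama--Yang, Iyama--Yoshino]\label{red}
\begin{enumerate}
\item \cite[Theorems 3.6, 3.7]{IYa} The functor $-\lotimes_BB^\circ$ induces a triangle equivalence $\cZ/[P]\simeq\per B^\circ$. Silting objects of $\per B$ containing $P$ correspond bijectively to silting objects of $\per B^\circ$.
\item \cite[Theorems 5.4, 5.15, Proposition 5.9]{IYa} The quotient functor sends $\cZ$ to $\cZ_\C$ and induces a triangle equivalence $\per B^\circ/\pvd B^\circ\simeq\cZ_\C/[P]$. In this category $\Hom(B^\circ,B^\circ[n])=H^nB^\circ$ for $n\le0$.
\item \cite[Theorem 4.9]{IYo} The $d$-cluster tilting objects of $\C(B)$ containing $P$ correspond bijectively to the $d$-cluster tilting objects of $\cZ_\C/[P]$.
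\end{enumerate}
\end{Thm}

\subsection{Gradings}\label{gradings}
Let $\LL$ be a free abelian group of finite rank, and $R=\Z[\LL]=\bigoplus_{\gamma\in\LL}\Z x^\gamma$. From now on, a \emph{grading} is an additional $\LL$-grading $\deg$, which is preserved by the differential and does not affect signs. We write $\per^\LL$ and $\pvd^\LL$ for the categories of graded modules. The degree shift $\langle\gamma\rangle$ is normalized so that $B\langle\gamma\rangle$ is generated in degree $\gamma$. The Grothendieck groups are $R$-modules via $x^\gamma[X]=[X\langle\gamma\rangle]$.

We say that a graded $B$ has \emph{weight} $\kappa$ if $B^\vee[d+1]\langle\kappa\rangle\simeq B$ as graded bimodules. In this case all morphisms in the proofs of Lemma \ref{dual} and Proposition \ref{CTtoCY} are homogeneous. So if $T$ is graded, then $B'$ again has weight $\kappa$. Proposition \ref{CTtoCY}(1) also shows that $\per^\LL\Ga(B)=\per^\LL B/\pvd^\LL B$, with no need for an idempotent completion.

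Suppose that $B$ has weight $\kappa$, and that $1=\sum e_i$ with orthogonal idempotents of degree $0$ which form a basis of $H^0B/\rad H^0B$. Let $P_i=e_iB$, with simple top $S_i$. Then $K_0(\per^\LL B)$ is $R$-free on the $[P_i]$. Define a matrix $C_B$ over $R$ by $[S_j]=\sum_i(C_B)_{ji}[P_i]$. Then
\begin{equation}\label{K0}
K_0(\per^\LL\Ga(B))=\Big(\bigoplus_iR[P_i]\Big)\Big/\sum_jR[S_j].
\end{equation}

The following observation is our obstruction. It rests on the familiar principle that rigid objects are gradable, as in \cite{AO}.

\begin{Prop}\label{norm}
Let $\e\colon R\to\Z$ be a ring homomorphism with $\e(x^\kappa)=(-1)^{d+1}$. Then $\e(C_B)$ is symmetric. If $\pvd B$ contains a spherical object, then the quadratic form with Gram matrix $\e(C_B)$ takes the value $2$ on an integral vector.
\end{Prop}
\begin{proof}
For $X\in\per^\LL B$ and $Y\in\pvd^\LL B$, put
\[ (X,Y)=\sum_{n,\gamma}(-1)^n\e(x^\gamma)\dim\Ext^n_B(X,Y)_\gamma. \]
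Since $\e(x^\gamma)=\pm1$ and $(P_i,S_j)=\delta_{ij}$, we get a bilinear form on $K_0(\pvd^\LL B)\otimes_R\Z$ with Gram matrix $\e(C_B)$. For $X,Y\in\pvd^\LL B$, relative Serre duality \cite[Lemma 4.1]{Ke1} reads
\[ \Ext^n_B(X,Y)_\gamma\simeq D\Ext^{d+1-n}_B(Y,X)_{-\kappa-\gamma}. \]
So the form is symmetric, and $(N,N)=2$ for each graded spherical object $N$. It remains to show that a spherical object $N$ is gradable. Extending scalars changes neither $C_B$ nor sphericality, so we may assume that $k$ is algebraically closed.

Let $H=H^*B$ be a graded minimal $A_\infty$-model of $B$, and $U=H^*N$. The convolution dg algebra
\[ E=\prod_{n\ge0}\Hom_k(U\otimes H[1]^{\otimes n},U) \]
is finite dimensional in each degree. The $A_\infty$-module structures on $U$ form the scheme of Maurer--Cartan elements in $E^1$. The connected group $\mathbb G=(E^0)^\times$ acts on it by $A_\infty$-isomorphisms. If $\delta$ is the point given by $N$, then the tangent space at $\delta$ modulo the image of $\operatorname{Lie}\mathbb G$ is $\Ext^1_B(N,N)=0$. Hence the orbit of $\delta$ is open.

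The torus $\mathbb T=\operatorname{Spec}k[\LL]$ acts on $E$ through $H$. Being connected, it preserves this open orbit. So the stabilizer of $\delta$ in $\mathbb G\rtimes\mathbb T$ surjects onto $\mathbb T$, and contains a torus $\mathbb T'$ mapping isogenously onto $\mathbb T$. By conjugacy of maximal tori, after moving $\delta$ in its orbit we have $\mathbb T'\subset\mathrm{GL}(U)\times\mathbb T$. Then $(U,\delta)$ is graded by the character group of $\mathbb T'$, which contains $\LL$. It decomposes according to the cosets of $\LL$. As $N$ is indecomposable, only one coset occurs, and $N$ is gradable.
\end{proof}

\section{Deformed Calabi-Yau completions over the Kronecker quiver}

In the rest of the paper $d\ge4$. We put $m=1$ if $d=4$, and $m=2$ if $d\ge5$.

\subsection{The construction}
Let $A$ be the dg path algebra obtained from the quiver
\[ \xymatrix{0\ar[r]^-c&1\ar@<.3em>[r]^-a\ar@<-.3em>[r]_-b&2},\qquad |a|=|b|=|c|=0, \]
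by adjoining the following four arrows for each $v\in\{a,b\}$.
\[
\begin{array}{c|cccc}
\text{arrow}&h_v\colon2\to1&p_v\colon1\to1&r_v\colon2\to2&g_v\colon1\to2\\ \hline
\text{cohomological degree}&1-m&-m&-m&-m-1\\
\text{differential}&0&h_vv&vh_v&vp_v-r_vv
\end{array}
\]
Up to sign, they are the entries of a closed endomorphism of degree $-m$ of the cone of $v$.

For $d\ge5$, we put $W=0$. For $d=4$, we put
\[ W=b\,\omega_a+a\,\omega_b,\qquad\text{where }\ \omega_v=p_v^2h_v-p_vh_vr_v+h_vr_v^2-h_vg_vh_v. \]
This is a cocycle of degree $-2$. Indeed, omitting the subscripts, we have
\begin{align*}
\partial(p^2h)&=hvph-phvh,&\partial(phr)&=hvhr-phvh,\\
\partial(hr^2)&=hvhr-hrvh,&\partial(hgh)&=hvph-hrvh.
\end{align*}

\begin{Def}
Let $\Pi$ be the deformed $(d+1)$-Calabi-Yau completion \cite{Ke2} of $A$ with respect to the potential $W$. Let $\Pi^\circ=\Pi/(e_0)$.
\end{Def}

Thus $\Pi$ is the dg path algebra obtained from $A$ by adjoining an opposite arrow $u^*$ of degree $1-d-|u|$ for each arrow $u$ of $A$, and a loop $t_i$ of degree $-d$ at each vertex $i$. Up to Koszul signs, which play no role below, $\partial t_i=e_i\sum_u[u,u^*]e_i$, and $\partial u^*$ is the cyclic derivative with respect to $u$ of $W+\sum_ww^*\partial w$. The algebra $\Pi^\circ$ is obtained from $A/(e_0)$ in the same way, and it is the dg quotient of $\Pi$ by $e_0$.

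\begin{Prop}\label{CY}
$\Pi$ and $\Pi^\circ$ are $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebras. The simple $\Pi$-module $S_0$ is spherical.
\end{Prop}
\begin{proof}
A deformed Calabi-Yau completion of a finitely cellular dg category is Calabi-Yau whenever the deformation parameter lifts to negative cyclic homology, see \cite[Theorem 3.17]{Y} and \cite[Section 2]{Ke3}. Our parameter is the image under Connes' map of the class of the cocycle $W$, so it has such a lift.

All arrows have non-positive degree. For $d\ge5$, only $a$, $b$, $c$ have degree $0$, so $H^0\Pi$ is finite dimensional. For $d=4$, the arrows of degree $0$ are $a,b,c,h_a,h_b$. The arrows $p_v$, $r_v$, $g_v^*$ of degree $-1$ impose the relations
\[ h_aa=ah_a=0,\quad h_bb=bh_b=0,\quad h_abh_a=0,\quad h_bah_b=0. \]
So all paths $h_vuh_{v'}$ with $u,v,v'\in\{a,b\}$ vanish, and $H^0\Pi$ is again finite dimensional. The same follows for its quotient $H^0\Pi^\circ$.

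The differential takes each arrow to a combination of paths of length at least $2$, and $t_0$ is the only loop at $0$. Hence $\Ext^*_\Pi(S_0,S_0)$ has a basis dual to $e_0$ and $t_0$, in degrees $0$ and $d+1$.
\end{proof}

\begin{Rem}
For any choice of $m$ we have $|h_v|+|g_v^*|=3-d$. This is why a potential is needed for $d=4$. For $d=3$ both arrows would have degree $0$.
\end{Rem}

\subsection{The grading}
Let $\LL$ be the abelian group generated by $\sigma,\lambda_a,\lambda_b,\kappa$, with no relations if $d\ge5$, and with relations $\kappa=\sigma+3\lambda_a=2\sigma+3\lambda_b$ if $d=4$. In the latter case it is free on $\lambda_a,\lambda_b$. We grade $\Pi$ by
\begin{gather*}
\deg a=\deg c=0,\quad\deg b=\sigma,\quad\deg u^*=\kappa-\deg u,\quad\deg t_i=\kappa,\\
\deg h_v=\lambda_v,\quad\deg p_v=\deg r_v=\lambda_v+\deg v,\quad\deg g_v=\lambda_v+2\deg v.
\end{gather*}
Then $W$ has degree $\kappa$ and $\partial$ is homogeneous. The Calabi-Yau isomorphism pairs $u$ with $u^*$ and $e_i$ with $t_i$, so $\Pi$ and $\Pi^\circ$ have weight $\kappa$.

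Define the \emph{height} $\hgt\colon\LL\to\Z$ by $\sigma\mapsto0$, $\lambda_v\mapsto1$ and $\kappa\mapsto3$. All arrows other than $a,b,c$ have positive height, so $\Pi$ is finite dimensional in each height.

For an arrow $u$ of $\Pi$, put $[u]=(-1)^{|u|}x^{\deg u}\in R$, and put $q=[t_i]=(-1)^dx^\kappa$. There is a unique ring homomorphism $\rho\colon R\to\Z[\eta^{\pm1}]$ with
\[ \rho[b]=-1,\qquad\rho[h_a]=-\eta,\qquad\rho[h_b]=\eta,\qquad\rho(q)=\eta^3. \]
For $d=4$, note that these values respect the relations $q=[b][h_a]^3=[b]^2[h_b]^3$. Let $\e\colon R\to\Z$ be $\rho$ followed by $\eta\mapsto-1$. Since $\e(q)=-1$, it satisfies the assumption of Proposition \ref{norm}.

\begin{Lem}\label{matrix}
Put $f=1-2\eta+2\eta^2-\eta^3$. Then
\[
\rho(C_{\Pi^\circ})=\begin{pmatrix}f&0\\0&f\end{pmatrix},\qquad
\rho(C_\Pi)=\begin{pmatrix}1-\eta^3&\eta^3&0\\-1&f&0\\0&0&f\end{pmatrix},\qquad
\e(C_\Pi)=\begin{pmatrix}2&-1&0\\-1&6&0\\0&0&6\end{pmatrix}.
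\]
\end{Lem}
\begin{proof}
The kernel of $P_j\to S_j$ is semi-free on the arrows ending at $j$. Hence $[S_j]=[P_j]-\sum_{u\colon i\to j}[u][P_i]$. We have
\[ [p_v]=[r_v]=-[h_v][v],\qquad[g_v]=[h_v][v]^2,\qquad[u^*]=-q[u]^{-1}. \]
Under $\rho$, the arrows between $1$ and $2$ cancel in the pairs $(a,b)$, $(h_a,h_b)$, $(g_a,g_b)$, and so do their duals. At each of the vertices $1$ and $2$ there are two loops with value $\eta$, two with value $-\eta^2$, and one with value $\eta^3$. Finally $\rho[c]=1$ and $\rho[c^*]=-\eta^3$.
\end{proof}

\section{An autoequivalence of the cluster category}

Let $K\subset\Pi^\circ$ be the Kronecker algebra generated by $e_1,e_2,a,b$. For $v\in\{a,b\}$, let $V_v$ be the cone of $v\colon e_1K\langle\deg v\rangle\to e_2K$. The modules $V_a$ and $V_b$ are simple regular and lie in different homogeneous tubes. We use the same names for the induced modules over $\Pi^\circ$ and over $\Ga^\circ:=\Ga(\Pi^\circ)$. The main result of this section is the following.

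\begin{Thm}\label{glue}
There is an autoequivalence $\Phi$ of $\C(\Pi^\circ)=\per\Ga^\circ$, given by a graded bimodule, such that
\[ \Phi V_a\simeq V_a\langle\kappa-\sigma\rangle[d-1]\quad\text{and}\quad\Phi V_b\simeq V_b\qquad\text{in }\per^\LL\Ga^\circ. \]
\end{Thm}

We need two lemmas. Let $I\subset\Pi^\circ$ be the ideal generated by the arrows $h_v,p_v,r_v,g_v$ and their duals. It is a dg ideal, and $\Pi^\circ/I$ is the Calabi-Yau completion $\Pi_{d+1}(K)$.

\begin{Lem}\label{orth}
\begin{enumerate}
\item In $\D(K)$, both $V_v\lotimes_K\Pi^\circ$ and $V_v\lotimes_K\Pi_{d+1}(K)$ belong to $\Loc V_v$, and $I$ belongs to $\Loc(V_a\oplus V_b)$.
\item $\RHom(V_a,V_b)=0=\RHom(V_b,V_a)$ holds over $\Pi^\circ$ and over $\Ga^\circ$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $N_v$ be the dg $K$-bimodule freely generated by $h_v,p_v,r_v,g_v$. By the table defining $A$, it is isomorphic to $\RHom_K(V_v,K)\otimes_kV_v[m]$. So its bimodule dual $N_v^*$, which is generated by the dual arrows, is a shift of the same bimodule. The arrows $a^*,b^*,t_1,t_2$ generate the bimodule $\Theta=K^\vee[d]$.

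The $I$-adic filtration of $\Pi^\circ$ is finite in each height. Its associated graded dg algebra is the tensor algebra
\[ T_K(\Theta\oplus N_a\oplus N_a^*\oplus N_b\oplus N_b^*), \]
because all remaining terms of the differential, including those coming from $W$, raise the $I$-adic order. For $X\in\per K$, the modules $X\otimes_KN_v$ and $X\otimes_KN_v^*$ are shifts of $\RHom_K(V_v,X)\otimes_kV_v$. So they lie in $\thick V_v$, and vanish if $X$ is the other one of $V_a,V_b$. Moreover $V_v\otimes_K\Theta\simeq\tau^{-1}V_v[d-1]\simeq V_v[d-1]$.

Thus tensoring with any of the five bimodules preserves $\thick V_v$. In addition, each tensor word involving some $N_v$ or $N_v^*$ lies in $\thick(V_a\oplus V_b)$ as a right $K$-module. This proves (1).

(2) Over $\Pi^\circ$ this follows from (1) by adjunction. Over $\Ga^\circ$ it then follows from Lemma \ref{dual}.
\end{proof}

For a graded dg algebra $B$ with a homomorphism $K\to B$, we denote by $B_a$, $B_b$ and $B_{ab}$ its dg quotients by $V_a$, by $V_b$ and by both. These are again graded.

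\begin{Lem}\label{neck}
$\Ga^\circ_{ab}$ is graded Morita equivalent to $k[z^{\pm1},\theta^{\pm1}]$ with zero differential, where $z\theta=\theta z$ and
\[ |z|=0,\quad\deg z=\sigma,\qquad|\theta|=1-d,\quad\deg\theta=\kappa-\sigma. \]
\end{Lem}
\begin{proof}
Let $B$ be $\Pi^\circ$ or $\Pi_{d+1}(K)$. The restriction $\D(B)\to\D(K)$ preserves $\Loc(V_a\oplus V_b)$ by Lemma \ref{orth}(1), and preserves its right orthogonal by adjunction. So it commutes with the localization, and $B_{ab}\simeq B\lotimes_KK_{ab}$ in $\D(K)$. Since $I\lotimes_KK_{ab}=0$ by Lemma \ref{orth}(1), the homomorphism $\Pi^\circ_{ab}\to\Pi_{d+1}(K)_{ab}$ is a quasi-isomorphism.

Now $K_{ab}$ is the $2\times2$ matrix algebra over $k[z^{\pm1}]$, where $z=a^{-1}b$. Calabi-Yau completions commute with localizations \cite[Theorem 4.6]{Ke2}. Hence $\Pi^\circ_{ab}$ is graded Morita equivalent to $\Pi_{d+1}(k[z^{\pm1}])\simeq k[z^{\pm1}][\theta]$, where $\theta$ is dual to $z$.

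It remains to pass to the quotient by the images of $S_1$ and $S_2$. As a complex of $k[z^{\pm1}]$-modules, the image of $S_i$ is $S_i\lotimes_KK_{ab}$, which is free of rank one and concentrated in a single cohomological degree. So it is a shift of the cone of $\theta$, and killing it amounts to inverting $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Let $L_a$, $L_b$ and $L_{ab}$ be the localization functors of $\D(\Ga^\circ)$ with kernels $\Loc V_a$, $\Loc V_b$ and $\Loc(V_a\oplus V_b)$. By Lemma \ref{orth}(2), the third kernel is the direct product of the first two, and $L_aL_b\simeq L_{ab}\simeq L_bL_a$. It follows that each $X$ is the homotopy pullback of $L_aX\to L_{ab}X\leftarrow L_bX$.

Conversely, suppose that we are given $X_a\in\D(\Ga^\circ_a)$, $X_b\in\D(\Ga^\circ_b)$ and an isomorphism $L_bX_a\simeq L_aX_b$. Then the homotopy pullback $X$ satisfies $L_aX\simeq X_a$ and $L_bX\simeq X_b$. Hence the square
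\[ \xymatrix@R=5mm{\D(\Ga^\circ)\ar[r]\ar[d]&\D(\Ga^\circ_b)\ar[d]\\ \D(\Ga^\circ_a)\ar[r]&\D(\Ga^\circ_{ab})} \]
is homotopy cartesian at the level of dg enhancements.

Each graded dg algebra has an automorphism $\alpha$, which multiplies elements of height $n$ by $(-1)^{(d-1)n}$. Let $F$ be the twist by $\alpha$ followed by $\langle\kappa-\sigma\rangle[d-1]$. It acts compatibly on the four categories in the square.

On $k[z^{\pm1},\theta^{\pm1}]$ we have $\alpha(z)=z$ and $\alpha(\theta)=(-1)^{d-1}\theta$. Thus $\alpha$ cancels the Koszul sign in the shift $[d-1]$ of the diagonal bimodule, and multiplication by $\theta$ identifies the bimodule defining $F$ with the diagonal one. By Lemma \ref{neck}, we get an isomorphism $F\simeq\mathrm{id}$ on $\D(\Ga^\circ_{ab})$.

Using it, we glue the identity of $\D(\Ga^\circ_a)$ and the functor $F$ on $\D(\Ga^\circ_b)$ to an autoequivalence $\Phi$ of $\D(\Ga^\circ)$. It preserves compact objects. All the data are graded, so $\Phi$ is given by a graded bimodule. Since $L_aV_a=0$ and $L_bV_b=0$, we have $\Phi V_a\simeq FV_a$ and $\Phi V_b\simeq V_b$. Finally, twisting a graded module by $\alpha$ does not change its isomorphism class.
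\end{proof}

By \eqref{K0} and Lemma \ref{matrix}, the group $K_0(\per^\LL\Ga^\circ)\otimes_{R,\e}\Z$ is $(\Z/6)^2$, with basis $[P_1],[P_2]$.

\begin{Cor}\label{class}
In this group, we have $[\Phi P_1]=3[P_1]-2[P_2]$ and $[\Phi P_2]=-2[P_1]+3[P_2]$.
\end{Cor}
\begin{proof}
We first compute in $K_0(\per^\LL\Ga^\circ)\otimes_{R,\rho}\Z[\eta^{\pm1}]=(\Z[\eta^{\pm1}]/(f))^2$, which is a torsion-free abelian group. Here $[V_a]=[P_2]-[P_1]$ and $[V_b]=[P_2]+[P_1]$. By Theorem \ref{glue}, $\Phi$ fixes $[V_b]$ and multiplies $[V_a]$ by $\rho(-q[b]^{-1})=\eta^3$. Thus
\[ 2[\Phi P_1]=(1+\eta^3)[P_1]+(1-\eta^3)[P_2]. \]
As $\eta^3\equiv1-2\eta+2\eta^2$ modulo $f$, we can divide by $2$ and get
\[ [\Phi P_1]=(1-\eta+\eta^2)[P_1]+(\eta-\eta^2)[P_2]. \]
The same formula holds with the indices $1$ and $2$ exchanged. Now put $\eta=-1$.
\end{proof}

\section{Non-liftable Calabi-Yau dg algebras}

\subsection{The second cluster tilting object}
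Put $\Ga=\Ga(\Pi)$. We apply Theorem \ref{red} to $\Pi$ and $P=P_0$.

For $i=1,2$, Proposition \ref{CTtoCY}(1) gives $M_i\in\per^\LL\Pi^\circ$ with image $\Phi P_i$ in $\per^\LL\Ga^\circ$. Silting reduction \cite[Theorem 3.6]{IYa} also applies to $\per^\LL\Pi$ and its presilting subcategory $\add\{P_0\langle\gamma\rangle\mid\gamma\in\LL\}$. So $M_i$ lifts to a graded object $X_i\in\cZ$.

Let $T_i\in\per^\LL\Ga$ be obtained from the image of $X_i$ by removing all summands of the form $P_0\langle\gamma\rangle$. Under $\cZ_\C/[P_0]\simeq\C(\Pi^\circ)$ it corresponds to $\Phi P_i$. Its endomorphism algebra is therefore local with residue field $k$. As $\Phi\Pi^\circ$ is $d$-cluster tilting, Theorem \ref{red}(3) shows that
\[ T=T_0\oplus T_1\oplus T_2,\qquad T_0:=P_0, \]
is a $d$-cluster tilting object of $\C(\Pi)$. We define
\[ \Pi':=\REnd_{\C(\Pi)}(T)^{\le0}. \]
By Proposition \ref{CTtoCY} and Section \ref{gradings}, this is a graded $H^0$-finite connective $(d+1)$-Calabi-Yau dg algebra of weight $\kappa$.

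\begin{Thm}\label{main}
\begin{enumerate}
\item There is an algebraic equivalence $\C(\Pi')\simeq\C(\Pi)$ taking $\Pi'$ to $T$.
\item $\pvd\Pi$ contains a spherical object, and $\pvd\Pi'$ does not. In particular, there is no $k$-linear triangle equivalence $\per\Pi\simeq\per\Pi'$.
\item $T$ is not in the image of $\silt\Pi\to\dctilt\C(\Pi)$, and neither $\Pi$ nor $\Pi'$ is liftable.
\end{enumerate}
\end{Thm}

The proof consists in determining $\e(C_{\Pi'})$.

\begin{Lem}\label{block}
The submatrix of $C_{\Pi'}$ indexed by the vertices $1$ and $2$ is $C_{\Pi^\circ}$.
\end{Lem}
\begin{proof}
Let $\Pi'^\circ$ be the dg quotient of $\Pi'$ by the idempotent $e_0$ corresponding to $T_0$. Apply Theorem \ref{red}(2) to both $\Pi'$ and $\Pi$. For $n\le0$ and $i,j\in\{1,2\}$, we obtain
\[ H^n(e_j\Pi'^\circ e_i)\simeq\Hom_{\cZ_\C/[P_0]}(T_i,T_j[n])\simeq\Hom_{\C(\Pi^\circ)}(\Phi P_i,\Phi P_j[n])\simeq H^n(e_j\Pi^\circ e_i), \]
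where $[n]$ in the second term is the suspension of $\cZ_\C/[P_0]$. These isomorphisms preserve the gradings. Indeed, they are induced by tensoring with graded bimodules, and the approximations defining the suspensions can be chosen homogeneous.

Thus $\Pi'^\circ$ and $\Pi^\circ$ have the same matrix of Hilbert series
\[ \Big(\sum_{n,\gamma}(-1)^n\dim H^n(e_j\Pi^\circ e_i)_\gamma\,x^\gamma\Big)_{j,i}. \]
Its entries lie in the completion of $R$ with respect to height. Taking Hilbert series of the relations defining $C_{\Pi^\circ}$ shows that $C_{\Pi^\circ}$ is its inverse.

For $j=1,2$, the simple $\Pi'$-module $S'_j$ is a $\Pi'^\circ$-module, and hence is unchanged by $-\lotimes_{\Pi'}\Pi'^\circ$. So $[S'_j]=\sum_{i=1,2}(C_{\Pi'})_{ji}[e_i\Pi'^\circ]$ holds in $K_0(\per^\LL\Pi'^\circ)$. Therefore the submatrix is the inverse of the same matrix.
\end{proof}

\begin{Prop}\label{form}
The quadratic form $Q$ with Gram matrix $\e(C_{\Pi'})$ satisfies $Q(y)\ge4$ for all $0\neq y\in\Z^3$.
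\end{Prop}
\begin{proof}
By Proposition \ref{norm} and Lemmas \ref{matrix} and \ref{block}, there are integers $l,u,v$ such that
\[ \e(C_{\Pi'})=\begin{pmatrix}l&u&v\\u&6&0\\v&0&6\end{pmatrix}. \]
Consider the abelian group $G=K_0(\per^\LL\Ga)\otimes_{R,\e}\Z$. By \eqref{K0} it has two presentations: one with generators $[P_i]$ and matrix $\e(C_\Pi)$, and one with generators $[T_i]$ and matrix $\e(C_{\Pi'})$. The first shows that $G$ has order $66$. So $\Delta:=\det\e(C_{\Pi'})=\pm66$.

The first presentation also identifies $G/\Z[P_0]$ with the quotient of $K_0(\per^\LL\Ga^\circ)\otimes_{R,\e}\Z=(\Z/6)^2$ by $[P_1]$. This quotient is $\Z/6$, generated by $[P_2]$. By construction, the class of $T_i$ in it is the image of $[\Phi P_i]$. So Corollary \ref{class} gives $[T_1]\mapsto-2$ and $[T_2]\mapsto3$.

The second presentation now says that $(u,v)$ generates the kernel of
\[ (\Z/6)^2\to\Z/6,\qquad(y_1,y_2)\mapsto-2y_1+3y_2. \]
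This kernel is cyclic of order $6$ with generators $\pm(3,2)$. Hence $u\equiv3$ and $v\equiv\pm2$ modulo $6$.

We have $\Delta/6=6l-u^2-v^2\equiv-1$ modulo $6$, which forces $\Delta=66$. Completing squares, we obtain
\[ Q(y_0,y_1,y_2)=\frac{(6y_1+uy_0)^2+(6y_2+vy_0)^2+11y_0^2}{6}. \]
If $y_0=0$, then $Q(y)$ is a positive multiple of $6$. If $|y_0|=1$, then $Q(y)\ge(9+4+11)/6=4$. If $|y_0|\ge2$, then $Q(y)\ge44/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) This is Proposition \ref{CTtoCY}(2).

(2) The simple $\Pi$-module $S_0$ is spherical by Proposition \ref{CY}. By Propositions \ref{norm} and \ref{form}, $\pvd\Pi'$ has no spherical object. The subcategory $\pvd\Pi\subset\per\Pi$ consists of the objects $N$ such that $\Ext^*(X,N)$ is finite dimensional for all $X\in\per\Pi$, and likewise for $\Pi'$. So a $k$-linear triangle equivalence would send $S_0$ to a spherical object of $\pvd\Pi'$.

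(3) Suppose that $T$ is the image of a silting object $L\in\per\Pi$. Then $\REnd_\Pi(L)\simeq\REnd_{\C(\Pi)}(T)^{\le0}=\Pi'$ by \cite[Lemma 3.2]{HI}. Hence $\per\Pi\simeq\per\Pi'$, which contradicts (2). In the same way, the $d$-cluster tilting object $\Pi\in\C(\Pi)\simeq\C(\Pi')$ is not the image of a silting object of $\per\Pi'$.
\end{proof}

\subsection{A counterexample with two vertices}
The third vertex was needed only to make the two derived categories different.

\begin{Cor}\label{two}
The $d$-cluster tilting object $\Phi\Pi^\circ\in\C(\Pi^\circ)$ is not the image of a silting object. So $\Pi^\circ$ is not liftable, and $\Phi\Pi^\circ$ cannot be reached from $\Pi^\circ$ by mutations.
\end{Cor}
\begin{proof}
Suppose that $\Phi\Pi^\circ$ lifts to a silting object of $\per\Pi^\circ$. By Theorem \ref{red}(1), this object comes from a silting object $L\in\per\Pi$ containing $P_0$. The image of $L$ in $\C(\Pi)$ has the same reduction as $T$. By Theorem \ref{red}(3), it is additively equivalent to $T$, contrary to Theorem \ref{main}(3). The last assertion holds since \eqref{map} commutes with mutations \cite[Proposition 3.1]{HI}.
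\end{proof}

Together with the theorem of Keller and Nicol\'as, this decides Conjecture \ref{conj} over every field and for every $d\neq3$.

\begin{Qs}
Does there exist a non-liftable $H^0$-finite connective $4$-Calabi-Yau dg algebra?
\end{Qs}

\end{document}
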